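# A short proof of Fuglede's conjecture for convex planar domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Iosevich, Katz and Tao proved that a planar convex body has an orthogonal basis of exponentials if and only if it tiles the plane by translations. We give a short, self-contained proof. It takes one weak limit of measures and then uses only elementary convexity. It needs no Fourier transforms, no density theorem and no prior knowledge that the body is symmetric.

## 1. The theorem and earlier proofs

A *convex body* is a compact convex set $K$ with nonempty interior $K^\circ$. It is *spectral* if, for some set $\Lambda$, the functions $e_\lambda(y)=e^{2\pi i\lambda\cdot y}$, $\lambda\in\Lambda$, form an orthogonal basis of $L^2(K)$. It *tiles* if some family of its translates covers the plane and has pairwise disjoint interiors.

**Theorem** (Iosevich–Katz–Tao [IKT]). *For a convex body $K\subset\mathbb R^2$ the following are equivalent:*

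* (a) *$K$ is spectral;*
* (b) *$K$ tiles;*
* (c) *$K$ is a parallelogram or a centrally symmetric hexagon.*

In [IKT], condition (c) is worded as "a quadrilateral or a hexagon", with central symmetry understood.

**Earlier proofs.** The proof in [IKT] starts from Kolountzakis's theorem [K] that a spectral convex body is centrally symmetric, which rests on the Brunn–Minkowski inequality. It then combines asymptotics for the zeros of $\widehat{1_K}$ with Landau's density theorem. Greenfeld and Lev [GL1, GL2] gave two further proofs for polygons.

The conceptually simplest earlier proof that I know is due to Lev and Matolcsi [LM], who proved the equivalence of (a) and (b) in every dimension. In the plane it has four parts.

1. A spectral set *weakly tiles its complement*: $1_K*\nu=1_{K^c}$ a.e. for some positive measure $\nu$. This measure is obtained from the distributional Fourier transform of an autocorrelation measure of $\Lambda$ [LM, §3].
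2. Weak tiling forces $K$ to be a polygon [LM, §4].
3. Central symmetry is imported from [K].
4. A further analysis of $\nu$ bounds the number of sides [LM, §§5–6].

Kolountzakis, Lev and Matolcsi [KLM1, KLM2] later deduced part 3 from weak tiling, using zero-free regions of $\widehat{1_K}$.

**What is new.** We keep the weak tiling strategy of [LM] and simplify it in two ways.

* Lemma 1 produces the measure directly, as a limit of $|P_n|^2\,dy$ for trigonometric polynomials $P_n$. This replaces the autocorrelation construction by a few lines. It also proves the weak tiling theorem of [LM] in full generality (see §6).
* Lemma 3 is a one-dimensional argument with sliding intervals. It treats curved and flat boundaries, and symmetric and non-symmetric bodies, together. Parts 2, 3 and 4 then take a few lines each. In particular, symmetry is proved rather than quoted.

The geometric part of our proof is specific to the plane.

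**Borrowed ideas.** The translation identity in Lemma 1 is classical: it expresses the unitarity of the group of local translations (see [F, DJ]). The idea of Lemma 2, to test a weak tiling at a regular boundary point, comes from [LM, §4]. The vectors found in Lemma 3 are those of [IKT, Propositions 3.1 and 3.2]. No result of these papers is used below.

## 2. A measure

**Lemma 1.** *If $K$ is spectral or tiles, there is a positive, locally finite Borel measure $\mu$ on $\mathbb R^2$ with $\mu\{0\}=1$ and*
$$
\mu(K^\circ+x)\le 1\le \mu(K+x)\qquad\text{for all }x\in\mathbb R^2. \tag{1}
$$

*Proof.* If the translates $K+t$, $t\in T$, form a tiling, assume $0\in T$ and take $\mu=\sum_{t\in T}\delta_{-t}$.

Suppose that $K$ is spectral. Translating $K$ affects neither the hypothesis nor the conclusion, so assume $0\in K^\circ$. For a finite sum $P=\sum_{\lambda\in\Lambda}c_\lambda e_\lambda$, orthogonality gives
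$$
\int_{K+x}|P|^2=\int_K\Big|\sum c_\lambda e_\lambda(x)\,e_\lambda(y)\Big|^2dy=|K|\sum|c_\lambda|^2,
$$
which does not depend on $x$. Such sums are dense in $L^2(K)$, so we can choose sums $P_n$ with
$$
\int_K|P_n|^2=1,\qquad \int_{|y|\le 1/n}|P_n|^2\ge 1-\frac1n .
$$
The measures $\mu_n=|P_n|^2\,dy$ give mass $1$ to every translate of $K$. They are therefore uniformly bounded on each compact set, and a subsequence converges vaguely to a measure $\mu$. Along this subsequence, $\mu(U)\le\liminf\mu_n(U)$ for open $U$, and $\mu(C)\ge\limsup\mu_n(C)$ for compact $C$. This gives (1). It also shows that every closed disc centred at $0$ has mass at least $1$. Hence $\mu\{0\}\ge1$, and equality follows from (1). ∎

Fix such a $\mu$, and let $D=K^\circ-K^\circ$, an open convex set. For any point $p$, the set $p+D$ is the union of the translates of $K^\circ$ that contain $p$. So (1) gives
$$
\mu\{p\}=1\quad\Longrightarrow\quad \mu\big((p+D)\setminus\{p\}\big)=0. \tag{2}
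$$

## 3. Opposite faces

A *face* of $K$ is its intersection with a supporting line. It is a point or a segment. Two faces are *opposite* if they are cut out by two distinct parallel supporting lines.

A boundary point is *regular* if it lies on only one supporting line. If a face is a segment, all its points other than the endpoints are regular. Regular points are dense in $\partial K$. Indeed, the normal cones at the other boundary points have nonempty, pairwise disjoint interiors, so there are only countably many such points.

**Lemma 2.** *If $F,G$ are opposite faces and $x\in F$ is regular, then $\mu(G-x)\ge1$.*

*Proof.* Since $x\in\partial K$, there are arbitrarily small vectors $h$ with $0\notin K-x+h$. For these $h$, the set $(K-x+h)\setminus D$ has mass at least $1$, by (1) and by (2) with $p=0$. So, if $B_\varepsilon$ is the closed disc of radius $\varepsilon$ about $0$, each compact set $(K-x+B_\varepsilon)\setminus D$ has mass at least $1$. Letting $\varepsilon\downarrow0$ gives
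$$
\mu\big((K-x)\setminus D\big)\ge1 .
$$

It remains to check that $(K-x)\setminus D\subset G-x$. Let $y\in K$ with $y-x\notin D$. Separating $y-x$ from $D$, we find a nonzero linear functional $\phi$ with
$$
\phi(y)-\phi(x)\ \ge\ \sup_D\phi\ =\ \max_K\phi-\min_K\phi .
$$
Thus $x$ minimizes $\phi$ on $K$ and $y$ maximizes it. Since the supporting line at $x$ is unique, $y\in G$. ∎

**Lemma 3.** *Suppose that $K$ is not a parallelogram. If $F,G$ are opposite faces and $F$ contains a regular point, then $G=F+t$ for a vector $t$ with $\mu\{t\}=1$.*

*Proof.* Let $a$ and $b$ be the lengths of $F$ and $G$. If $a=b=0$, the claim follows from Lemma 2 and (1). Otherwise it suffices to treat the case $a\ge b$, $a>0$. Indeed, we will show that $a>b$ is impossible, and exchanging $F$ and $G$ then rules out $b>a$.

Write $F=[p-ae,\,p]$ and $G=[q,\,q+be]$, where $e$ is a unit vector. Define a measure on $\mathbb R$ by
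$$
m(I)=\mu\{q-p+re:\ r\in I\}.
$$
Lemma 2, applied at the regular point $x=p-se$, says that
$$
m([s,s+b])\ge1\qquad\text{for }0<s<a. \tag{3}
$$

Next we obtain an upper bound. The convex hull $Q$ of $G$ and $[p-be,\,p]$ is contained in $K$. It is a parallelogram, or a segment if $b=0$. So $Q\ne K$, and there is a point $z\in K^\circ\setminus Q$. The chord of $K$ through $z$ in direction $e$ contains both $z$ and a closed segment of $Q$ of length $b$, so it is longer than $b$. Apart from its endpoints, this chord lies in $K^\circ$. By (1), there is therefore an $\ell>b$ such that
$$
m(I)\le1\qquad\text{for every interval $I$ of length at most }\ell. \tag{4}
$$

Now fix $s\in(0,a)$ and a small $\varepsilon>0$. By (4), the interval $[s-\varepsilon,\,s+b+\varepsilon]$ has mass at most $1$. By (3), each of its subintervals
$$
[s+\varepsilon,\ s+b+\varepsilon]\qquad\text{and}\qquad[s-\varepsilon,\ s+b-\varepsilon]
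$$
already has mass at least $1$. The first shows that $m$ vanishes near $s$, and the second that $m$ vanishes near $s+b$. Hence $m$ vanishes on
$$
(0,a)\cup(b,a+b).
$$
But $m((0,a+b))\ge1$ by (3), so these two intervals cannot cover $(0,a+b)$. This forces $a=b$ and $m\{a\}\ge1$, with equality by (4). The vector $t=q-p+ae$ now satisfies $G=F+t$ and $\mu\{t\}=1$. ∎

## 4. Each of (a) and (b) implies (c)

Take $\mu$ from Lemma 1, and assume that $K$ is not a parallelogram.

**$K$ is a polygon.** The vectors $t$ in Lemma 3 are unit atoms of $\mu$ in the compact set $K-K$, so there are finitely many of them. Each $t$ determines its face: $F=K\cap(K-t)$, because the supporting line along $F$ separates $K$ from $K-t$. So finitely many faces contain all the regular points. Their union is closed and dense in $\partial K$, and hence equals $\partial K$.

**$K$ is centrally symmetric.** By Lemma 3, every edge is opposite to an edge of the same length. So the vertices can be listed cyclically as $v_1,\dots,v_{2n}$, with
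$$
v_{i+n+1}-v_{i+n}=-(v_{i+1}-v_i).
$$
Thus $v_i+v_{i+n}$ does not depend on $i$. Translating $K$ does not affect (1), so we may assume $K=-K$. Then $D=2K^\circ$.

**$K$ has six sides.** Let $u,v,w$ be consecutive vertices. The edge $[u,v]$ is the translate of its opposite edge $[-v,-u]$ by $u+v$. So Lemma 3 gives $\mu\{u+v\}=1$, and likewise $\mu\{v+w\}=1$. By (2), the difference of these two atoms satisfies
$$
w-u\notin 2K^\circ .
$$
In other words, the midpoint of the vertices $w$ and $-u$ lies on $\partial K$. These two vertices are therefore equal or adjacent. So one can walk from $u$ to $-u$ along at most three edges, which means $n\le3$. Since $K$ is not a parallelogram, $n=3$. ∎

## 5. Condition (c) implies (a) and (b)

This direction is classical [F]. A parallelogram tiles along the lattice generated by its sides.

Let $K$ be a hexagon with consecutive vertices $u,v,w,-u,-v,-w$. Its translates by the integer multiples of $u+v$ fit edge to edge and fill a strip bounded by two zigzag lines. Translation by $v+w$ carries one zigzag onto the other. So $K$ tiles along the lattice generated by $u+v$ and $v+w$.

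In both cases $K$ is, up to a null set, a fundamental domain of a lattice $L$. Hence $L^2(K)$ is identified with $L^2(\mathbb R^2/L)$. The characters of this torus are the $e_\lambda$ with $\lambda$ in the dual lattice, and they form an orthogonal basis. This completes the proof of the Theorem. ∎

## 6. A by-product: weak tiling in general

This section is not needed for the Theorem. The construction in Lemma 1 also proves [LM, Theorem 1.5]:

> *If a bounded measurable set $\Omega\subset\mathbb R^d$ of positive measure is spectral, then $1_\Omega*\nu=1_{\Omega^c}$ a.e. for some positive, locally finite measure $\nu$.*

Translate $\Omega$ so that $0$ is a point of density, and define $\mu_n$ as in Lemma 1. Since $\mu_n(\Omega+x)=1$ for all $x$, Fubini's theorem gives
$$
\int(\varphi*1_\Omega)\,d\mu_n=\int\varphi\qquad\text{for all }\varphi\in C_c(\mathbb R^d).
$$
Taking $\varphi\ge0$ equal to $1$ on a large ball shows that the $\mu_n$ are uniformly bounded on each compact set. Since $\varphi*1_\Omega\in C_c(\mathbb R^d)$, the identity passes to a vague subsequential limit $\mu$. Hence $\mu(\Omega+x)=1$ for almost every $x$, and $\mu\ge\delta_0$ as before. Take $\nu$ to be the reflection of $\mu-\delta_0$ in the origin.
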